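\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\def\dC{{\mathbb C}}
\def\dR{{\mathbb R}}
\def\Re{{\text{\rm Re\,}}}
\def\Im{{\text{\rm Im\,}}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Difference operators with indefinite weights]{Nonreal eigenvalues of difference operators with indefinite weights and a conjecture of Davies and Levitin}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The nonreal eigenvalues $\lambda$ of the difference equation $f_{j-1}+cf_j+f_{j+1}=\lambda r_jf_j$ with Dirichlet boundary conditions are studied, where $c$ is real and the weight $r$ equals $1$ at the first $m$ and $-1$ at the remaining $n$ points. Davies and Levitin conjectured that $|\lambda\pm c|<2$ if $m=n$. This conjecture is proved. More generally, it is shown that $|\lambda+c|<2$ whenever $2n\leq 3m+3$, and that for $m\geq 24$ this condition is also necessary for the bound to hold for all $c$. Without restrictions on $m$ and $n$ the optimal radius is $3/\sqrt2$.
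\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the location of the nonreal eigenvalues of the second order difference equation
\begin{equation}\label{evp}
f_{j-1}+cf_j+f_{j+1}=\lambda r_jf_j,\quad j=1,\dots,m+n,\qquad f_0=f_{m+n+1}=0.
\end{equation}
Here $m$ and $n$ are positive integers, $c\in\dR$, and the weight is $r_j=1$ for $j\leq m$ and $r_j=-1$ for $j>m$. Because of the sign change of $r$ the problem is called {\it indefinite}. It is the discrete counterpart of the classical equation $-f''-qf=\lambda\sgn(x)f$ of R.G.D. Richardson \cite{R18}.

The left hand side of \eqref{evp} defines a real symmetric tridiagonal matrix $H$ with eigenvalues $c+2\cos\frac{k\pi}{m+n+1}$, $k=1,\dots,m+n$. The eigenvalues of \eqref{evp}, on the other hand, are those of the non-selfadjoint matrix
\begin{equation}\label{tdef}
T=JH,\qquad J=\text{\rm diag}\,(r_1,\dots,r_{m+n}).
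\end{equation}
For $|c|\geq 2$ the matrix $H$ is definite and the spectrum of $T$ is real. For $|c|<2$ real eigenvalues may collide and leave the real line as $c$ varies, and the resulting picture is intricate. Its asymptotics for large matrices were investigated by E.B. Davies and M. Levitin in \cite{DL14}. On the basis of numerical experiments they conjectured that for $m=n$ every nonreal eigenvalue of $T$ satisfies
\begin{equation}\label{lens}
|\lambda+c|<2\qquad\text{and}\qquad|\lambda-c|<2,
\end{equation}
whatever the size of the matrix. H.M. \"Ozt\"urk \cite{O23} proved this for $n\leq 3$ and for those eigenvalues for which $|\lambda+c|=|\lambda-c|$; a related two-parameter problem is discussed in \cite{LO18}. To the best of our knowledge the general case has remained open. Enclosures for the nonreal spectrum of much wider classes of indefinite operators can be found in, e.g., \cite{BCPQ14,BPT13,BPT26}, but they are not designed to give a region as precise as \eqref{lens}.

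Our main purpose is to prove the conjecture and to find out how far it extends to blocks of different lengths. We show that \eqref{lens} holds for all $c\in\dR$ and all nonreal eigenvalues if
\begin{equation}\label{cond}
2\max\{m,n\}\leq 3\min\{m,n\}+3,
\end{equation}
and that for $\min\{m,n\}\geq 24$ it holds {\it only} if \eqref{cond} is satisfied. For shorter blocks the exact range of validity beyond \eqref{cond} is not determined here.

The strategy is taken from the work \cite{B13} of J. Behrndt on elliptic differential operators with indefinite weights. In \cite[Theorem~4.4]{B13} large nonreal spectral points are excluded by a conflict between two estimates. The positive and negative components of an approximate eigenvector must have nearly the same norm, whereas the equation forces one of them to be small. In \cite[Theorem~5.6]{B13} the domain is cut where the weight changes sign, and the nonreal eigenvalues are described by the Dirichlet-to-Neumann maps of the two parts. We combine these two ideas. The components are the restrictions of an eigenvector to the two blocks, and their squared norms are read off from the imaginary parts of the discrete Dirichlet-to-Neumann maps. The new ingredient, which replaces the perturbation estimates in \cite{B13}, is a pair of opposite quartic inequalities for these squared norms.

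We close the introduction with an outline. Section~\ref{prelim} contains the decomposition into two blocks. In Section~\ref{arbitrary} the method is applied in its simplest form, which gives the optimal radius $3/\sqrt2$ for arbitrary $m$ and $n$. The main result is Theorem~\ref{mainthm} in Section~\ref{comparable}, and the conjecture is contained in Corollary~\ref{dlcor}. The necessity of \eqref{cond} is shown in Section~\ref{unequal}. In Section~\ref{cyl} we pass to the continuum limit and obtain a bound for indefinite elliptic operators on cylinders.

\section{Indefinite difference operators in $\dC^{m+n}$}\label{prelim}

In this section the eigenvalue problem \eqref{evp} is reduced to a scalar equation which couples the two blocks; cf. Lemma~\ref{dnlem}.

\subsection{The indefinite inner product}
The matrix $T$ in \eqref{tdef} is selfadjoint with respect to
\begin{equation*}
[f,g]:=\sum_{j=1}^{m+n}r_jf_j\overline{g_j},\qquad f,g\in\dC^{m+n}.
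\end{equation*}
Hence an eigenvector $f$ for a nonreal eigenvalue is {\it neutral}, that is, $[f,f]=0$. Two symmetries will be used. As $T$ is real, it suffices to consider eigenvalues with $\Im\lambda>0$. Moreover, reversing the order of the coordinates shows that $\lambda$ is an eigenvalue for $(m,n,c)$ if and only if $-\lambda$ is an eigenvalue for $(n,m,c)$. Thus every statement on $|\lambda+c|$ yields a statement on $|\lambda-c|$ with $m$ and $n$ interchanged.

\subsection{Dirichlet-to-Neumann maps of the two blocks}
Define polynomials $p_j$ by
\begin{equation}\label{rec}
p_0=0,\qquad p_1=1,\qquad p_{j+1}(\zeta)=\zeta p_j(\zeta)-p_{j-1}(\zeta).
\end{equation}
These are rescaled Chebyshev polynomials of the second kind. We have
\begin{equation*}
p_j(2\cosh u)=\frac{\sinh ju}{\sinh u}\qquad\text{and}\qquad p_j(-\zeta)=(-1)^{j-1}p_j(\zeta),
\end{equation*}
and for $j\geq 1$ all zeros of $p_j$ lie in $(-2,2)$. Induction in \eqref{rec} gives Green's identity
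\begin{equation}\label{green}
\Im\bigl(p_{j+1}(\zeta)\overline{p_j(\zeta)}\bigr)=\Im\zeta\,\sum_{i=1}^j|p_i(\zeta)|^2.
\end{equation}
From $|p_{j+1}/p_j|\geq|\zeta|-|p_{j-1}/p_j|$ we obtain, again by induction, for $j\geq 1$
\begin{equation}\label{growth}
\left|\frac{p_{j+1}(\zeta)}{p_j(\zeta)}\right|\geq\frac{j+1}{j}\quad\text{if }|\zeta|\geq 2,\qquad
\left|\frac{p_{j+1}(\zeta)}{p_j(\zeta)}\right|\geq\sqrt2\quad\text{if }|\zeta|\geq\frac{3}{\sqrt2}.
\end{equation}

The role of the Dirichlet-to-Neumann maps is played by the rational functions
\begin{equation*}
F(\sigma):=\frac{p_{m+1}(\sigma)}{p_m(\sigma)}\qquad\text{and}\qquad G(\tau):=-\frac{p_n(\tau)}{p_{n+1}(\tau)}.
\end{equation*}
Outside their poles we also set
\begin{equation*}
P(\sigma):=\sum_{j=1}^m\left|\frac{p_j(\sigma)}{p_m(\sigma)}\right|^2\qquad\text{and}\qquad
N(\tau):=\sum_{j=1}^n\left|\frac{p_j(\tau)}{p_{n+1}(\tau)}\right|^2.
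\end{equation*}
Observe that $P(\sigma)\geq 1$. By \eqref{green},
\begin{equation}\label{imfg}
\Im F(\sigma)=P(\sigma)\,\Im\sigma\qquad\text{and}\qquad\Im G(\tau)=N(\tau)\,\Im\tau.
\end{equation}
In particular, $F'=P$ and $G'=N$ on the real line. The description of the eigenvalues by Chebyshev polynomials in the next lemma goes back to \cite{DL14}.

\begin{lemma}\label{dnlem}
Let $\lambda\in\dC$, $\sigma=\lambda-c$ and $\tau=\lambda+c$. Then $\lambda$ is an eigenvalue of $T$ if and only if
\begin{equation}\label{char}
p_{m+1}(\sigma)p_{n+1}(\tau)+p_m(\sigma)p_n(\tau)=0.
\end{equation}
For nonreal $\lambda$ this is equivalent to $F(\sigma)=G(\tau)$, and it implies $P(\sigma)=N(\tau)$.
\end{lemma}

\begin{proof}
The equations \eqref{evp} on the two blocks, together with the boundary conditions, state that there are constants $C_\pm$ with
\begin{equation*}
f_j=C_+p_j(\sigma),\quad 0\leq j\leq m+1,\qquad f_{m+n+1-j}=C_-(-1)^{n-j}p_j(\tau),\quad 0\leq j\leq n+1.
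\end{equation*}
These formulas agree at the indices $m$ and $m+1$ if and only if
\begin{equation*}
C_+p_m(\sigma)=-C_-p_{n+1}(\tau)\qquad\text{and}\qquad C_+p_{m+1}(\sigma)=C_-p_n(\tau).
\end{equation*}
This system has a nontrivial solution precisely when \eqref{char} holds. For nonreal $\lambda$ we may divide by $p_m(\sigma)p_{n+1}(\tau)$. The last assertion follows from \eqref{imfg} and $\Im\sigma=\Im\tau\neq0$.
\end{proof}

Since $[f,f]=|f_m|^2(P(\sigma)-N(\tau))$, the identity $P(\sigma)=N(\tau)$ expresses the neutrality of the eigenvector.

\section{Nonreal eigenvalues for blocks of arbitrary length}\label{arbitrary}

In this section no relation between $m$ and $n$ is assumed. The trivial bound $P\geq 1$ then leads to the best possible radius.

\begin{theorem}\label{univthm}
Every nonreal eigenvalue $\lambda$ of $T$ satisfies $|\lambda\pm c|<3/\sqrt2$. No smaller constant has this property for all $m$, $n$ and $c$.
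\end{theorem}

For the second assertion we need a way to produce nonreal eigenvalues from real data. The following lemma will be used again in Section~\ref{unequal}.

\begin{lemma}\label{deform}
Let $\tau_0\geq2$, and let $\sigma_0\in\dR$ be such that $F(\sigma_0)=G(\tau_0)$ and $P(\sigma_0)<N(\tau_0)$. Then for some $c>0$ the matrix $T$ has a nonreal eigenvalue $\lambda$ with $\Re\lambda+c=\tau_0$. In particular, $|\lambda+c|>\tau_0$.
\end{lemma}

\begin{proof}
For $y\geq0$ let $\varphi(y)$ be the largest imaginary part of a zero of the monic polynomial $p_{m+1}-G(\tau_0+iy)p_m$. The function $\varphi$ is continuous. By \eqref{growth} we have $|G(\tau_0+iy)|<1$, and $|F(\sigma)|>1$ for $|\sigma|\geq2$. Hence all zeros have modulus less than $2$, and $\varphi(2)<2$.

As $F'(\sigma_0)=P(\sigma_0)\neq0$, for small $y>0$ there is a zero of the form
\begin{equation*}
\sigma_0+iy\,\frac{N(\tau_0)}{P(\sigma_0)}+O(y^2),
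\end{equation*}
so that $\varphi(y)>y$. Therefore $\varphi(y)=y$ for some $y>0$. Let $\sigma$ be a corresponding zero with $\Im\sigma=y$, and put $\tau=\tau_0+iy$. Then $c=\frac12(\tau-\sigma)$ is real and positive, and $\lambda=\frac12(\tau+\sigma)$ is an eigenvalue by Lemma~\ref{dnlem}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{univthm}]
If $|\tau|\geq3/\sqrt2$, then \eqref{growth} gives $N(\tau)\leq\sum_{j=1}^n2^{-j}<1$. Since $P\geq 1$, Lemma~\ref{dnlem} shows that $|\lambda+c|<3/\sqrt2$ for every nonreal eigenvalue. The bound for $|\lambda-c|$ follows by symmetry.

Now let $m=1$, so that $F(\sigma)=\sigma$ and $P=1$. Let $\tau_0=v+v^{-1}$ with $1<v<\sqrt2$. Then $N(\tau_0)\to(v^2-1)^{-1}>1$ as $n\to\infty$, and for large $n$ Lemma~\ref{deform} applies with $\sigma_0=G(\tau_0)$. As $v\uparrow\sqrt2$ we have $\tau_0\to3/\sqrt2$.
\end{proof}

\section{Nonreal eigenvalues for blocks of comparable length}\label{comparable}

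We now come to the main result of the paper.

\begin{theorem}\label{mainthm}
Let $c\in\dR$ and let $\lambda$ be a nonreal eigenvalue of $T$. If $2n\leq3m+3$, then $|\lambda+c|<2$. If $2m\leq3n+3$, then $|\lambda-c|<2$.
\end{theorem}

The proof is preceded by three lemmas. The first one shows that for $|\tau|\geq2$ the quantity $N(\tau)$ is at most
\begin{equation}\label{n1}
N_1:=N(2)=\frac{n(2n+1)}{6(n+1)}=\frac n3-\frac16\cdot\frac{n}{n+1},
\end{equation}
and that it falls below this value by a definite amount when $\tau$ leaves the real line.

\begin{lemma}\label{neglem}
Let $|\tau|\geq2$ and $y=\Im\tau>0$, and assume that $N=N(\tau)\geq1$. Then
\begin{equation*}
y^2N^4\leq2\left(1-\frac{N}{N_1}\right).
\end{equation*}
\end{lemma}

\begin{proof}
{\bf 1.} We first write $N$ as a convex combination of numbers which do not depend on $\tau$. Let $\tau=2\cosh(\beta+i\alpha)$ with $\beta>0$ and $0<\alpha<\pi$, and put $X=\sinh^2\beta$ and $Y=\sin^2\alpha$. Then
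\begin{equation*}
X-Y=\frac{|\tau|^2}{4}-1\geq0,\qquad XY=\frac{y^2}{4},\qquad
|p_j(\tau)|^2=\frac{\sinh^2j\beta+\sin^2j\alpha}{X+Y}.
\end{equation*}
The Taylor expansion of the Chebyshev polynomials of the first kind at the point $1$ can be written as
\begin{equation*}
\sinh^2ju=\sum_{k\geq1}A_{j,k}\sinh^{2k}u,\qquad A_{j,k}:=\frac{2^{2k-1}}{(2k)!}\prod_{i=0}^{k-1}(j^2-i^2),\qquad u\in\dC.
\end{equation*}
Here $A_{j,k}>0$ for $k\leq j$ and $A_{j,k}=0$ for $k>j$. Taking $u=\beta$ and $u=i\alpha$ we find
\begin{equation*}
|p_j(\tau)|^2=\sum_{k\geq1}A_{j,k}d_k,\qquad d_k:=\frac{X^k-(-Y)^k}{X+Y}.
\end{equation*}
Since $X\geq Y$, all $d_k$ are nonnegative, and
\begin{equation}\label{dk}
d_{k+2}=(X-Y)d_{k+1}+XYd_k\geq\frac{y^2}{4}\,d_k.
\end{equation}
For integers $L\geq k$ we have
\begin{equation*}
\sum_{j=1}^{L-1}A_{j,k}=\frac{(2L-1)(L-k)}{2L(2k+1)}\,A_{L,k}.
\end{equation*}
Indeed, both sides vanish for $L=k$, and the induction step follows from the relation $\frac{L+1-k}{L+1}A_{L+1,k}=\frac{L+k}{L}A_{L,k}$. From now on let $L=n+1$. Then
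\begin{equation*}
N=\sum_{k=1}^L\theta_kN_k,\qquad\theta_k:=\frac{A_{L,k}d_k}{|p_L(\tau)|^2},\qquad N_k:=\frac{(2L-1)(L-k)}{2L(2k+1)},
\end{equation*}
where $\theta_k\geq0$, $\sum_k\theta_k=1$, and $N_1$ is the number in \eqref{n1}. As $N_k\leq\frac{3}{2k+1}N_1$, it follows that
\begin{equation}\label{deficit}
1-\frac{N}{N_1}\geq\frac47\,\Theta,\qquad\Theta:=\sum_{k\geq3}\theta_k.
\end{equation}

\vskip 0.2cm\noindent
{\bf 2.} Next we bound $y^2N^4$ in terms of $\Theta$. Let $1\leq k\leq L-2$ and $\ell=L-k\geq2$. In the quotient
\begin{equation*}
\frac{A_{L,k+2}}{A_{L,k}}=16\,\frac{(L^2-k^2)(L^2-(k+1)^2)}{(2k+1)(2k+2)(2k+3)(2k+4)}
\end{equation*}
the numerator is at least $\ell(\ell+2)(\ell-1)(\ell+3)\geq\ell^4$, and the denominator is at most $\frac43\cdot\frac53\cdot2\cdot(2k+1)^4$. Since $N_k\leq\ell/(2k+1)$, we get $A_{L,k+2}\geq\frac{18}{5}N_k^4A_{L,k}$. Together with \eqref{dk} this gives
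\begin{equation}\label{shift}
y^2N_k^4\,\theta_k\leq\frac{10}{9}\,\theta_{k+2},\qquad1\leq k\leq L-2.
\end{equation}

Two indices remain. By \eqref{deficit} we have $N_1\geq N\geq1$, which forces $n\geq4$, that is, $L\geq5$. Hence $N_{L-1}=\frac1{2L}\leq\frac1{10}$ and $\theta_{L-1}\leq\Theta$, while $N_L=0$. Moreover, $y\leq yN=\Im G(\tau)<1$ by \eqref{imfg} and \eqref{growth}. Now Jensen's inequality and \eqref{shift} yield
\begin{equation*}
y^2N^4\leq\sum_{k=1}^Ly^2N_k^4\,\theta_k\leq\left(\frac{10}{9}+10^{-4}\right)\Theta\leq\frac87\,\Theta,
\end{equation*}
and the assertion follows from \eqref{deficit}.
\end{proof}

The estimate for the other block rests on an exact relation between $F$ and $P$.

\begin{lemma}\label{idlem}
Let $\sigma=2\cosh(b+ia)$ with $b>0$ and $0<a<\pi$, and put
\begin{gather*}
K=2m+1,\qquad x=\cos a,\qquad s=\sin a,\qquad h=\sinh b,\\
\kappa=2hP(\sigma),\qquad\xi=\Re F(\sigma),\qquad\omega=1-|F(\sigma)|^2.
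\end{gather*}
Then $\Im\sigma=2sh$, $\Im F(\sigma)=\kappa s$, and
\begin{equation}\label{ident}
(2\kappa s^2-\omega h)\coth Kb=(1+\kappa^2)s^2+(x-\xi)^2+(2-\omega)(\cosh b-1).
\end{equation}
\end{lemma}

\begin{proof}
The first formula is clear and the second follows from \eqref{imfg}. Let $w=e^{b+ia}$ and $z=F(\sigma)=\xi+i\kappa s$. The identity $z(w^m-w^{-m})=w^{m+1}-w^{-m-1}$ means $z-w^{-1}=w^{2m}(z-w)$. Therefore the numbers
\begin{equation*}
\begin{split}
Q_+&:=e^{b}|z-w^{-1}|^2=e^b|z|^2+e^{-b}-2x\xi+2\kappa s^2,\\
Q_-&:=e^{-b}|z-w|^2=e^{-b}|z|^2+e^{b}-2x\xi-2\kappa s^2
\end{split}
\end{equation*}
satisfy $Q_+=e^{2Kb}Q_-$, and hence $(Q_+-Q_-)\coth Kb=Q_++Q_-$. This reads
\begin{equation*}
(2\kappa s^2-\omega h)\coth Kb=(2-\omega)\cosh b-2x\xi.
\end{equation*}
It remains to insert $2-\omega-2x\xi=(1+\kappa^2)s^2+(x-\xi)^2$.
\end{proof}

The third lemma is the counterpart of Lemma~\ref{neglem}, with the inequality reversed.

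\begin{lemma}\label{poslem}
Let
\begin{equation*}
\rho:=\frac{3m+3}{3m+5}\qquad\text{and}\qquad P_*:=\frac{m+1}{2}-\frac\rho6.
\end{equation*}
If $y=\Im\sigma>0$ and $|F(\sigma)|\leq\rho$, then $P=P(\sigma)$ satisfies
\begin{equation*}
y^2P^4>2\left(1-\frac{P}{P_*}\right).
\end{equation*}
\end{lemma}

\begin{proof}
We may assume $P<P_*$. Since $P\geq1$, and $P_*=\frac78$ for $m=1$, we then have $m\geq2$. We use the notation of Lemma~\ref{idlem}, so that $K\geq5$, and set
\begin{equation*}
t:=\frac{Kb}{2},\qquad\gamma:=1-\frac{2\rho}{3},\qquad g:=\max\{\gamma-\kappa^2,0\}.
\end{equation*}
Note that $0<\gamma\leq\frac12$ and $4P_*=K+\gamma$.

\vskip 0.2cm\noindent
{\bf 1.} The assumption $|F(\sigma)|\leq\rho$ is used in this step to show
\begin{equation}\label{step1}
\omega+K(x-\xi)^2\geq gs^2.
\end{equation}
Minimizing over $x\in\dR$ gives $K(x-\xi)^2+\gamma x^2\geq\frac{K\gamma}{K+\gamma}\,\xi^2$. As $|\xi|\leq\rho<1$, we obtain
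\begin{equation*}
\begin{split}
1-\xi^2+K(x-\xi)^2-\gamma s^2&\geq(1-\gamma)(1-\xi^2)-\frac{\gamma^2\xi^2}{K+\gamma}\\
&\geq\frac{1-\rho}{2}-\frac{1}{4K}=\frac{1}{3m+5}-\frac{1}{8m+4}>0.
\end{split}
\end{equation*}
Since $\omega=1-\xi^2-\kappa^2s^2$, the left hand side of \eqref{step1} is at least $(\gamma-\kappa^2)s^2$. It is also positive because $\omega>0$. This proves \eqref{step1}.

\vskip 0.2cm\noindent
{\bf 2.} Next we derive a lower bound for
\begin{equation*}
D:=2\kappa\coth2t-1-\kappa^2=(\kappa-\tanh t)(\coth t-\kappa).
\end{equation*}
The identity \eqref{ident} can be rearranged as
\begin{equation*}
s^2D=(x-\xi)^2+4\sinh^2\frac b2+\omega\left(1-\frac{\sinh(K-1)b}{\sinh Kb}\right).
\end{equation*}
By the convexity of $\sinh$ on $[0,\infty)$ the last bracket is at least $1/K$. Hence \eqref{step1} implies
\begin{equation}\label{step2}
D-\frac gK\geq\frac{4\sinh^2(b/2)}{s^2}=\frac{h^2}{s^2\cosh^2(b/2)}.
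\end{equation}
In particular $D>0$, and so
\begin{equation}\label{kappa}
\tanh t<\kappa<\coth t.
\end{equation}
The interval in \eqref{kappa} has length $2/\sinh2t$, and therefore $D\leq(\sinh2t)^{-2}\leq(Kb)^{-2}$. As $D\geq b^2$ by \eqref{step2}, we conclude $b^2\leq1/K\leq\frac15$ and
\begin{equation}\label{bsmall}
\cosh^2\frac b2\leq e^{b^2/4}<\frac{11}{10}.
\end{equation}

\vskip 0.2cm\noindent
{\bf 3.} In this step we prove the upper bound
\begin{equation}\label{step3}
\left(D-\frac gK\right)\left(1-\frac{P}{P_*}\right)\leq\frac{49}{576}\,\kappa^4.
\end{equation}
We need the elementary inequalities
\begin{equation}\label{elem}
u\cosh u\leq\Bigl(1+\frac{u^2}{3}\Bigr)\sinh u,\qquad\frac{\sinh u}{u}\leq1+\frac{\sinh^2u}{6},\qquad u^3\cosh u\leq\sinh^3u
\end{equation}
for $u>0$, the last of which is due to Lazarevi\'c. Each of them follows by comparing Taylor coefficients, with the help of $2\sinh^2u=\cosh2u-1$ and $4\sinh^3u=\sinh3u-3\sinh u$.

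By \eqref{kappa}, $g\geq0$ and $2t\leq\sinh2t$ we have
\begin{equation*}
0<D-\frac gK\leq\frac{2}{\sinh2t}\left(\kappa-\tanh t-\frac{tg}{K}\right).
\end{equation*}
The number $\kappa_*:=2hP_*=t\bigl(1+\frac\gamma K\bigr)\frac hb$ is at least $t$, and thus
\begin{equation*}
0<1-\frac{P}{P_*}=\frac{\kappa_*-\kappa}{\kappa_*}\leq\frac{\kappa_*-\kappa}{t}.
\end{equation*}
We multiply these estimates and apply the inequality of arithmetic and geometric means. This gives
\begin{equation}\label{amgm}
\left(D-\frac gK\right)\left(1-\frac{P}{P_*}\right)\leq\frac{E^2}{2t\sinh2t},\qquad E:=\kappa_*-\tanh t-\frac{tg}{K}>0.
\end{equation}
From $g\geq\gamma-\kappa^2$ we get
\begin{equation*}
E\leq(t-\tanh t)+\frac{t\kappa^2}{K}+t\left(1+\frac\gamma K\right)\left(\frac hb-1\right).
\end{equation*}
The first inequality in \eqref{elem} and \eqref{kappa} show $t-\tanh t\leq\frac13t^2\tanh t\leq\frac13\kappa^2t^2\coth t$. The second one and $P\geq1$ show $\frac hb-1\leq\frac16h^2\leq\frac1{24}\kappa^2$. As $K\geq5$, $\gamma\leq\frac12$ and $t\coth t\geq1$, it follows that
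\begin{equation*}
E\leq\left(\frac13+\frac15+\frac{11}{240}\right)\kappa^2t^2\coth t\leq\frac{7}{12}\,\kappa^2t^2\coth t.
\end{equation*}
Hence
\begin{equation*}
\frac{E^2}{2t\sinh2t}\leq\frac{49}{576}\,\kappa^4\,\frac{t^3\cosh t}{\sinh^3t},
\end{equation*}
and \eqref{step3} follows from \eqref{amgm} and the third inequality in \eqref{elem}.

\vskip 0.2cm\noindent
{\bf 4.} Since $y=2sh$ and $\kappa=2hP$, the estimates \eqref{step3}, \eqref{step2} and \eqref{bsmall} combine to
\begin{equation*}
y^2P^4=\frac{s^2\kappa^4}{4h^2}\geq\frac{144}{49\cosh^2(b/2)}\left(1-\frac{P}{P_*}\right)>2\left(1-\frac{P}{P_*}\right).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By symmetry it suffices to prove the first assertion, and we may assume $y=\Im\lambda>0$. Let $\sigma=\lambda-c$ and $\tau=\lambda+c$, and suppose that $|\tau|\geq2$. By Lemma~\ref{dnlem} we have $F(\sigma)=G(\tau)$, and $N=N(\tau)$ coincides with $P=P(\sigma)\geq1$.

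The functions
\begin{equation*}
\nu\mapsto\frac{\nu}{\nu+1}\qquad\text{and}\qquad\nu\mapsto\frac{\nu(2\nu+1)}{6(\nu+1)}
\end{equation*}
are increasing on $(0,\infty)$, and at $\nu=\frac32(m+1)$ they take the values $\rho$ and $P_*$ from Lemma~\ref{poslem}. Thus $2n\leq3m+3$ implies $N_1\leq P_*$ and, by \eqref{growth},
\begin{equation*}
|F(\sigma)|=|G(\tau)|\leq\frac{n}{n+1}\leq\rho.
\end{equation*}
Now Lemma~\ref{neglem} and Lemma~\ref{poslem} give
\begin{equation*}
y^2N^4\leq2\left(1-\frac{N}{N_1}\right)\leq2\left(1-\frac{P}{P_*}\right)<y^2P^4,
\end{equation*}
which contradicts $N=P$.
\end{proof}

The case $m=n$ of the following corollary is the conjecture of Davies and Levitin.

\begin{corollary}\label{dlcor}
Assume that \eqref{cond} holds. Then for all $c\in\dR$ every nonreal eigenvalue $\lambda$ of $T$ satisfies $|\lambda+c|<2$ and $|\lambda-c|<2$. In particular, $|\Re\lambda|<2-|c|$ and $|\lambda|^2<4-c^2$.
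\end{corollary}

\begin{remark}
The radius $2$ cannot be lowered uniformly in $m=n$. In fact, for $c=0$ the equation \eqref{char} becomes $p_{n+1}(\lambda)^2+p_n(\lambda)^2=0$, so that all eigenvalues are nonreal. For fixed $k$ the diagonal entries of $T^{2k}$ are bounded by $4^k$, and all but $O(k)$ of them equal $\binom{2k}{k}$. Hence $\frac1{2n}\text{\rm tr}\,T^{2k}\to\binom{2k}{k}$ as $n\to\infty$. Since $\binom{2k}{k}^{1/2k}\to2$, the spectral radius of $T$ tends to $2$. Precise asymptotics for this case are given in \cite{DL14}.
\end{remark}

\section{Nonreal eigenvalues outside the two discs}\label{unequal}

In this section it is shown that the condition $2n\leq3m+3$ in Theorem~\ref{mainthm} is exact, including the additive constant, as soon as $m\geq24$.

\begin{theorem}\label{sharpthm}
For $m\geq24$ the following are equivalent:
\begin{itemize}
\item[(i)] $|\lambda+c|<2$ holds for all $c\in\dR$ and all nonreal eigenvalues $\lambda$ of $T$;
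\item[(ii)] $2n\leq3m+3$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{mainthm}, (ii) implies (i). Assume now that $2n\geq3m+4$ and put $\delta=\frac1{n+1}$ and $\xi=1-\delta$. Then $G(2)=-\xi$, and \eqref{n1} gives
\begin{equation*}
N(2)\geq\frac m2+\frac23-\frac\xi6>\frac{m+1}{2}.
\end{equation*}
We will find $\sigma_1\in\dR$ with $F(\sigma_1)=\xi$ and $P(\sigma_1)\leq\frac12(m+1)$. Since $F$ is odd and $P$ is even, Lemma~\ref{deform} with $\sigma_0=-\sigma_1$ and $\tau_0=2$ then shows that (i) fails.

Define $0<a_1<a_2<\frac\pi2$ by $\cos a_1=\xi$ and $\cos a_2=\frac{m}{m+1}\xi$. Then
\begin{equation*}
a_2-a_1\geq2\sin\frac{a_2}{2}-2\sin\frac{a_1}{2}=\sqrt2\left(\sqrt{\delta+\frac{1-\delta}{m+1}}-\sqrt\delta\right).
\end{equation*}
The right hand side is decreasing in $\delta\in(0,1)$. We have $\delta\leq\delta_0:=\frac{2}{3(m+2)}$ and $\frac{1-\delta_0}{m+1}\geq\frac1{m+2}$. Therefore
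\begin{equation*}
m(a_2-a_1)\geq\frac{m(\sqrt{10}-2)}{\sqrt{3(m+2)}}\geq\frac{24(\sqrt{10}-2)}{\sqrt{78}}>3.15>\pi.
\end{equation*}
As $0<\xi<1$, the argument of $e^{ia}-\xi$ increases with $a$. Hence the argument of $e^{ima}(e^{ia}-\xi)$ increases by more than $\pi$ on $[a_1,a_2]$, and for some $a$ in this interval
\begin{equation*}
\sin(m+1)a-\xi\sin ma=\Im\bigl(e^{ima}(e^{ia}-\xi)\bigr)=0.
\end{equation*}
Here $\sin ma\neq0$, since $\sin ma$ and $\sin(m+1)a$ cannot both vanish. Thus $\sigma_1=2\cos a$ satisfies $F(\sigma_1)=\xi$.

Let $x=\cos a$ and $s=\sin a$. In the limit $b\downarrow0$ the identity \eqref{ident} becomes
\begin{equation*}
4s^2P(\sigma_1)-(1-\xi^2)=(2m+1)\bigl(s^2+(x-\xi)^2\bigr),
\end{equation*}
that is,
\begin{equation*}
2P(\sigma_1)=m+1+\frac{(x-\xi)\bigl((m+1)x-m\xi\bigr)}{s^2}.
\end{equation*}
The last term is nonpositive because $\frac{m}{m+1}\xi\leq x\leq\xi$. This completes the proof.
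\end{proof}

\section{Nonreal eigenvalues of indefinite elliptic operators on cylinders}\label{cyl}

Since Corollary~\ref{dlcor} is uniform in the size of the matrix, it carries over to differential operators. Let $l_\pm>0$, let $\Omega'\subset\dR^{d-1}$, $d\geq2$, be a bounded domain, and let $\mu_1\leq\mu_2\leq\dots$ be the eigenvalues of the Dirichlet Laplacian on $\Omega'$. On the cylinder $\Omega=(-l_-,l_+)\times\Omega'$ we consider, for a constant $q\in\dR$, the indefinite elliptic problem
\begin{equation}\label{pde}
-\Delta f-qf=\lambda\sgn(x_1)f,\qquad f\in H_0^1(\Omega).
\end{equation}
Its one-dimensional version is Richardson's problem
\begin{equation}\label{ode}
-f''-qf=\lambda\sgn(x)f,\qquad f(-l_-)=f(l_+)=0.
\end{equation}

\begin{theorem}
Assume that $\frac23\leq l_+/l_-\leq\frac32$. Then the nonreal eigenvalues of \eqref{ode} satisfy $|\Re\lambda|\leq q$, and those of \eqref{pde} satisfy $|\Re\lambda|\leq q-\mu_1$.
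\end{theorem}

\begin{proof}
With $k_\pm=\sqrt{q\pm\lambda}$, the eigenvalues of \eqref{ode} are the zeros of the entire function
\begin{equation*}
W(\lambda)=\cos(l_+k_+)\frac{\sin(l_-k_-)}{k_-}+\frac{\sin(l_+k_+)}{k_+}\cos(l_-k_-).
\end{equation*}
This function does not vanish identically, as it is positive at every $\lambda>|q|$ with $\cos(l_+k_+)=1$.

For small $\varepsilon>0$ let $m=\lfloor l_+/\varepsilon\rfloor$, $n=\lfloor l_-/\varepsilon\rfloor$ and $c=-2+\varepsilon^2q$. Then $2n\leq3l_+/\varepsilon<3m+3$ and likewise $2m<3n+3$, so \eqref{cond} holds. Put $\zeta_\pm=2-\varepsilon^2(q\pm\lambda)$. By \eqref{char} with $\sigma=\zeta_+$ and $\tau=-\zeta_-$, the number $-\varepsilon^2\lambda$ is an eigenvalue of $T$ if and only if $\lambda$ is a zero of
\begin{equation*}
W_\varepsilon(\lambda)=(p_{m+1}-p_m)(\zeta_+)\,\varepsilon p_{n+1}(\zeta_-)+\varepsilon p_m(\zeta_+)\,(p_{n+1}-p_n)(\zeta_-).
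\end{equation*}
The formulas
\begin{equation*}
p_j(2\cos\vartheta)=\frac{\sin j\vartheta}{\sin\vartheta}\qquad\text{and}\qquad(p_{j+1}-p_j)(2\cos\vartheta)=\frac{\cos(j+\frac12)\vartheta}{\cos\frac12\vartheta},
\end{equation*}
with $\vartheta=2\arcsin(\varepsilon k_\pm/2)$, show that $W_\varepsilon\to W$ locally uniformly as $\varepsilon\downarrow0$. By Hurwitz's theorem a nonreal zero $\lambda$ of $W$ is the limit of nonreal zeros $\lambda_\varepsilon$ of $W_\varepsilon$. Corollary~\ref{dlcor} gives $|2-\varepsilon^2(q\pm\lambda_\varepsilon)|<2$, and hence $q\pm\Re\lambda_\varepsilon>0$. In the limit we obtain $|\Re\lambda|\leq q$.

Finally, expand an eigenfunction of \eqref{pde} in the Dirichlet eigenfunctions of $\Omega'$. At least one coefficient, say the $j$-th, is a nontrivial solution of \eqref{ode} with $q$ replaced by $q-\mu_j$. For nonreal $\lambda$ this implies $|\Re\lambda|\leq q-\mu_j\leq q-\mu_1$.
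\end{proof}

\end{document}
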